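\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pv}{\mathrm{p.v.}\!}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{algo}{Algorithm}
\newtheorem*{algos}{Algorithms 1 and 2}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for monochromatic reconstruction]{A short proof of stability and convergence for two-dimensional monochromatic reconstruction algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a matrix potential $V$ in the planar equation $-\Delta\psi+V\psi=E\psi$ from the Dirichlet-to-Neumann map, or from the scattering amplitude, at one positive energy. Novikov and Santacesaria showed that two algorithms for these problems are Lipschitz stable and have uniform error $O(E^{-(m-2)/2})$ when $V$ has $m\ge3$ derivatives in $L^1$ and some decay. We give a short self-contained proof, in which the equation is solved for real wave vectors only. The $\bar\partial$-equation and the estimates in the complex domain are replaced by one observation: if the Green function is cut off to frequencies below $2\sqrt E$, the scattering solutions become holomorphic in the spectral parameter.
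\end{abstract}

\maketitle

\section{Introduction}

Our subject is the multi-channel Schr\"odinger equation
\begin{equation}\label{schr}
-\Delta\psi+V(x)\psi=E\psi,\qquad x\in\R^2,\qquad E>0,
\end{equation}
in which $V$ and $\psi$ take values in the complex $n\times n$ matrices. We write $V\in W^{m,1}_\varepsilon$ if $(1+|x|^2)^{\varepsilon/2}\partial^aV\in L^1(\R^2)$ for $|a|\le m$, and we omit $\varepsilon$ when it is zero.

Let $D\subset\R^2$ be a bounded open domain with $C^2$ boundary and outer normal $\nu$. If $E$ is not a Dirichlet eigenvalue of $-\Delta+V$ in $D$, the solutions of \eqref{schr} in $D$ define the Dirichlet-to-Neumann map $\Phi(E):\psi|_{\partial D}\mapsto\partial_\nu\psi|_{\partial D}$.

\begin{prob}
Recover $V$ in $D$ from $\Phi(E)$.
\end{prob}

On the whole plane, the outgoing solutions of \eqref{schr} define the scattering amplitude $f(k,l)$, where $k,l\in\R^2$ and $k^2=l^2=E$; see \eqref{ampl} below.

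\begin{prob}
Recover $V$ in $\R^2$ from $f$.
\end{prob}

A classical approach to these problems combines Faddeev's functions \cite{F}, Manakov's non-local Riemann--Hilbert problem \cite{M} and a $\bar\partial$-equation; see \cite{GM,N1,N2}. For $n=1$, Novikov \cite{N3,N4} showed that discarding the $\bar\partial$-data leaves a stable algorithm for Problem 2 with uniform error $O(E^{-(m-2)/2})$. Novikov and Santacesaria \cite[Theorems 6.1 and 6.2]{NS} extended this to all $n$ and to Problem 1. The later developments in \cite{S,LNV} also rest on the $\bar\partial$-equation. Rapid convergence of a different, iterative algorithm is obtained in \cite{N5}, and high-frequency Lipschitz stability for band-limited differences of potentials in \cite{LST}.

The aim of this note is a simpler proof of the two theorems of \cite{NS}. They appear below as Theorems \ref{th1} and \ref{th2}, with the same algorithms and hypotheses, and with the energy threshold and the error controlled by the same norm of $V$.

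The algorithms would be exact if two solutions $\mu_+,\mu_-$, which depend on a point $\lambda$ of the unit circle, extended holomorphically inside and outside the circle, respectively. The proof in \cite{N4,NS} measures the failure of this property by continuing the solutions to all complex wave vectors. It needs uniform estimates there, the boundary values on the circle, the asymptotics at $\lambda=\infty$, the $\bar\partial$-equation, and bounds for the area integrals in the Cauchy--Pompeiu formula. None of these is used here. We remove the high frequencies from the Green function and obtain functions $w_\pm$ which are exactly holomorphic, because of the position of the roots of a quadratic polynomial (Lemma \ref{hol}). A single estimate for real wave vectors (Lemma \ref{est}) then both constructs $\mu_\pm$ and shows that $\mu_\pm-w_\pm$ is small.

Several ingredients are not new. The identities of Lemmas \ref{jump} and \ref{bdry} come from \cite{F,N1,N2}, and the perturbation arguments for stability follow \cite{N4,NS}; their proofs are included. H\"older norms of $\widehat V$ are a traditional tool, see \cite{HN,N4}. That the error is caused by frequencies beyond $2\sqrt E$ is visible in the $\bar\partial$-data of \cite{N4}, and is a familiar principle in the acoustic literature on the algorithm, such as \cite{BAR}. We have not found the comparison with $w_\pm$ in earlier work. Besides textbook analysis, we quote only the representation \eqref{green} of the free Green functions.

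\section{Faddeev functions}

Let $T$ be the unit circle in $\C$. For $\lambda,\lambda'\in T$ we put
\begin{gather*}
\kappa=\sqrt E,\qquad k=\kappa(\operatorname{Re}\lambda,\operatorname{Im}\lambda),\qquad l=\kappa(\operatorname{Re}\lambda',\operatorname{Im}\lambda'),\qquad k_\perp=(-k_2,k_1),\\
z=x_1+ix_2,\qquad \widehat u(p)=\frac1{(2\pi)^2}\int_{\R^2}e^{ipx}u(x)\,dx .
\end{gather*}
We always assume $\kappa\ge2$, and we regard functions of $k,l$ as functions of $\lambda,\lambda'$. Matrices carry the Hilbert--Schmidt norm, and $I$ is the identity matrix. Let $\chi_\pm(\lambda,\lambda')$ be the indicator function of the set $\pm\operatorname{Im}(\lambda'/\lambda)\ge0$.

We use three fundamental solutions $G(x,k)=e^{ikx}g(x,k)$ of $\Delta+E$. One is the outgoing solution $G^+=-\frac i4H^{(1)}_0(\kappa|x|)$. The other two, $G_\pm$, are given by the distributional limits
\begin{equation}\label{gpm}
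g_\pm(x,k)=-\frac1{(2\pi)^2}\lim_{\epsilon\downarrow0}\int_{\R^2}\frac{e^{-ipx}\,dp}{p^2-2(k\pm i\epsilon k_\perp)p}.
\end{equation}
The Sokhotski formula gives the classical representation (see \cite{F})
\begin{equation}\label{green}
G(x,k)=\frac1{(2\pi)^2}\Big(-\pv\int_{\R^2}\frac{e^{i\xi x}\,d\xi}{\xi^2-E}+\frac{\pi i}2\int_Te^{ilx}\tau(\lambda,\lambda')\,|d\lambda'|\Big),
\end{equation}
with $\tau=-1$ for $G^+$ and $\tau=2\chi_\pm-1$ for $G_\pm$. In particular,
\begin{equation}\label{diff}
G_\pm(x,k)=G^+(x,k)+\frac i{4\pi}\int_Te^{ilx}\chi_\pm(\lambda,\lambda')\,|d\lambda'| .
\end{equation}
Hence each $g$ is continuous in $k$ and, with an absolute constant $C$,
\begin{equation}\label{gprop}
|g(x,k)|\le C\big(1+\log_+|x|^{-1}\big),\qquad g(-x,k)=g(x,-k).
\end{equation}

For $g=g^+,g_\pm$ we denote by $\mu=\mu^+,\mu_\pm$ the bounded solution of
\begin{equation}\label{LS}
\mu=I+g*(V\mu).
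\end{equation}
It exists and is unique for large $E$ by Proposition \ref{solve}. The functions $\psi=e^{ikx}\mu$ solve \eqref{schr}, and the amplitudes are
\begin{equation}\label{ampl}
f(\lambda,\lambda')=\widehat{V\mu^+}(k-l),\qquad h_\pm(\lambda,\lambda')=\widehat{V\mu_\pm}(k-l).
\end{equation}

Let $P$ be the orthogonal projection of $L^2(T)$ onto the closed span of $\lambda^j$, $j\ge0$. For a function $u(x,\lambda)$ put
\[
Ju=2i\kappa\,\frac{\partial}{\partial z}\,\frac1{2\pi}\int_Tu(x,\lambda)\,\lambda\,|d\lambda| .
\]
Thus $J$ depends only on the coefficient of $\lambda^{-1}$, and $JP=0$. Let $\A_\pm$ be the algebra of continuous functions on $T$ whose Fourier series contain only the powers $\lambda^{\pm j}$, $j\ge0$.

Fix a radial function $\rho\in C_0^\infty(\{|p|<2\})$ with $0\le\rho\le1$ and $\rho=1$ for $|p|\le1$. Define the cut-off operator $S$ by $\widehat{Su}(p)=\rho(p/\kappa)\widehat u(p)$. By \eqref{gprop}, the functions $Sg_\pm$ are bounded at fixed $E$.

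\begin{lem}\label{hol}
For every $x$ we have $Sg_\pm(x,\cdot)\in\lambda^{\pm1}\A_\pm$. If $V\in L^1$, then $J(Sg_-*V)=SV$.
\end{lem}

\begin{proof}
Write $\zeta=p_1+ip_2$. For $\lambda\in T$ the symbol in \eqref{gpm} is
\[
\frac{-1}{p^2-2(k\pm i\epsilon k_\perp)p}=\frac{\lambda}{\kappa(1\mp\epsilon)\bar\zeta\lambda^2-|\zeta|^2\lambda+\kappa(1\pm\epsilon)\zeta}.
\]
The last denominator has discriminant $|\zeta|^2\big(|\zeta|^2-4\kappa^2(1-\epsilon^2)\big)$. For small $\epsilon$ this is negative at all $p\ne0$ in the support of $\rho(p/\kappa)$. The two roots then have the same modulus, namely $\big((1\pm\epsilon)/(1\mp\epsilon)\big)^{1/2}$. So the symbol belongs to $\lambda^{\pm1}\A_\pm$, and it is $O(1/|p|)$ at fixed $\epsilon$.

Integrate it against $e^{-ipx}\rho(p/\kappa)$ and let $\epsilon\to0$. The convergence is uniform in $\lambda$, because rotating $k$ amounts to rotating $x$, and distributions converge uniformly on compact sets of test functions. This proves the first claim.

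For the lower sign, the coefficient of $\lambda^{-1}$ in the symbol is $1/(\kappa(1+\epsilon)\bar\zeta)$. Its coefficient in $Sg_-*V$ is therefore $\int e^{-ipx}(\kappa\bar\zeta)^{-1}\widehat{SV}(p)\,dp$. Since $2i\,\partial_ze^{-ipx}=\bar\zeta e^{-ipx}$, the second claim follows.
\end{proof}

\section{Reconstruction algorithms}

These are the algorithms of \cite[Section 3]{NS}, written with operators. Each first computes $h_\pm$, and the last stage is shared. Let $\Phi_0(E)$ be the Dirichlet-to-Neumann map of the zero potential, and put $K=\Phi(E)-\Phi_0(E)$. Let $\G_\pm(k)$ be the operator on $L^2(\partial D)$ with kernel $G_\pm(x-y,k)$.

\begin{algo}[$\Phi(E)\longrightarrow h_\pm$]
For each $k$, find $\varphi_\pm\in L^2(\partial D)$ and then $h_\pm$ from
\begin{align}
\varphi_\pm&=e^{ikx}I+\G_\pm K\varphi_\pm,\label{a1}\\
h_\pm(\lambda,\lambda')&=\frac1{(2\pi)^2}\int_{\partial D}e^{-ilx}(K\varphi_\pm)(x)\,dx.\label{a1h}
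\end{align}
\end{algo}

\begin{algo}[$f\longrightarrow h_\pm$]
Solve $h_\pm=f+F_\pm h_\pm$ in $L^2(T\times T)$, where
\begin{equation}\label{a2}
(F_\pm h)(\lambda,\lambda')=\pi i\int_Tf(\lambda'',\lambda')\chi_\pm(\lambda,\lambda'')h(\lambda,\lambda'')\,|d\lambda''| .
\end{equation}
\end{algo}

\begin{algos}[$h_\pm\longrightarrow V_{appr}$]
Form the operators
\begin{gather*}
(Q_\pm u)(x,\lambda)=\pi i\int_Tu(x,\lambda')\chi_\pm(\lambda,\lambda')e^{i(l-k)x}h_\pm(\lambda,\lambda')\,|d\lambda'|,\\
B=PQ_-+(1-P)Q_+ .
\end{gather*}
For each $x$, find $\tilde\mu^+(x,\cdot)\in L^2(T)$ and then $V_{appr}$ from
\begin{equation}\label{a3}
(1+B)\tilde\mu^+=I,\qquad V_{appr}=J(1+Q_-)\tilde\mu^+ .
\end{equation}
\end{algos}

In \cite{NS} the operator $B$ is written through the Cauchy projections $C_+=P$ and $C_-=P-1$.

\section{Function spaces and the basic estimate}

Put $\jp p=(1+p^2)^{1/2}$. For $0<\alpha\le1$, the norm of the potential used in \cite{NS} is, up to the choice of matrix norm,
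\[
N=\|\widehat V\|_{\alpha,s}=\sup_{p,\ 0<|\xi|\le1}\Big(|W(p)|+\frac{|W(p+\xi)-W(p)|}{|\xi|^\alpha}\Big),\qquad W=\jp p^s\widehat V .
\]
If $V\in W^{m,1}_\varepsilon$, then $N<\infty$ for $s=m$ and $\alpha\le\min(1,\varepsilon)$, since the functions $p^a\widehat V$, $|a|\le m$, are bounded and $\alpha$-H\"older. From now on we use only that $V\in L^1$, $N<\infty$ and $s>2$. In particular $V$ is bounded. Constants $C$ depend only on $\alpha,s,n$. We assume that
\begin{equation}\label{E2}
E\ge E_2=C_0(1+N)^4,
\end{equation}
with $C_0=C_0(\alpha,s,n)$ large. The numbers $N/\kappa$, $N\kappa^{-1}\log\kappa$ and $N\kappa^{-1/2}$ are then at most $C_0^{-1/4}$, so they are as small as we need.

Let $[F](p)$ be the $C^{\alpha/2}$ norm (supremum plus H\"older seminorm) of $F$ on the unit disc centred at $p$. Note that $[F_1F_2]\le[F_1][F_2]$. For $u\in L^1$ and fixed $k$ we put
\[
\|u\|=\sup_p\,\jp p^s[\widehat u](p),\qquad M(u)=\int[\widehat u]\,\omega\,dp,\qquad \omega(p)=\frac{1+|p|/\kappa}{\kappa+|p^2-2kp|}.
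\]
Thus $\|V\|\le CN$, and $[\widehat{Su}]\le C[\widehat u]$.

For $|p|\ge4\kappa$ we have $\omega\le3/(\kappa|p|)$. For $|p|\le4\kappa$ we have $\omega\le5/(\kappa+|t|)$, where $t=|p-k|^2-\kappa^2$. Polar coordinates centred at $k$ then give $\int_{|p|\le4\kappa}\omega\,dp\le C\log\kappa$. Since the Fourier transform of $(1-S)u$ vanishes for $|p|\le\kappa$, we obtain
\begin{equation}\label{weight}
\omega\le\frac C\kappa,\qquad M(u)\le\frac C\kappa\|u\|,\qquad M\big((1-S)u\big)\le\frac{C\log\kappa}{\kappa^s}\|u\| .
\end{equation}

\begin{lem}\label{est}
Let $g$ be one of $g^+,g_\pm$, and let $u\in L^1$ with $\|u\|<\infty$. Then
\begin{gather}
|g*u|+\kappa^{-1}|\nabla(g*u)|\le CM(u),\label{e1}\\
\|V(g*u)\|\le\frac{CN}\kappa\|u\|,\qquad M\big(V(g*u)\big)\le\frac{CN}\kappa M(u).\label{e2}
\end{gather}
\end{lem}

\begin{proof}
Consider the functional
\[
\Gamma(F)=-\pv\int_{\R^2}\frac{F(k-\xi)}{\xi^2-E}\,d\xi+\frac{\pi i}2\int_TF(k-l)\,\tau\,|d\lambda'| .
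\]
We claim that, uniformly in $x$,
\begin{equation}\label{gam}
|\Gamma(e^{-ipx}F)|\le C\int[F]\,\omega_0\,dp,\qquad\omega_0(p)=\frac1{\kappa+|p^2-2kp|}.
\end{equation}
Put $p=k-r\theta$ with $|\theta|=1$, so that $p^2-2kp=r^2-\kappa^2$, and argue on each ray. Where $|r-\kappa|\ge\frac12$ we have $|r^2-\kappa^2|^{-1}\le3\omega_0$, which suffices. Up to a factor of modulus one, what remains on the ray is
\[
-\pv\int_{-1/2}^{1/2}e^{it\theta x}\phi(\kappa+t)\,\frac{dt}t+\pi i\,\tau\,\phi(\kappa),\qquad\phi(r)=\frac{rF(k-r\theta)}{r+\kappa}.
\]
Subtract $\phi(\kappa)$ under the integral sign and use that $\int_a^bt^{-1}\sin t\,dt$ is bounded. The expression is then bounded by $C$ times the $C^{\alpha/2}$ norm of $\phi$ on the interval $|r-\kappa|<\frac12$. This is at most $C[F](k-r\theta)$ for every $r$ in the interval, and $r\omega_0\ge\frac14$ there. Averaging in $r$ and integrating in $\theta$ proves \eqref{gam}.

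The same bound holds for the truncated principal values, so they may be interchanged with integration against $L^1$ functions. Hence \eqref{green} gives
\[
g*u=\Gamma(e^{-ipx}\widehat u),\qquad\widehat{V(g*u)}(p)=\Gamma\big(\widehat V(p-\cdot)\,\widehat u\big).
\]
Applying \eqref{gam} to $\widehat u$ and to $p\widehat u$ proves \eqref{e1}.

Now let $p',p''$ lie in the unit disc centred at $p$, and $q',q''$ in the unit disc centred at $q$. The mixed second difference of $\widehat V(p-q)$ at these points is at most
\[
CN\jp{p-q}^{-s}\min(|p'-p''|,|q'-q''|)^\alpha\le CN\jp{p-q}^{-s}|p'-p''|^{\alpha/2}|q'-q''|^{\alpha/2}.
\]
So both $F=\widehat V(p'-\cdot)$ and $F=|p'-p''|^{-\alpha/2}\big(\widehat V(p'-\cdot)-\widehat V(p''-\cdot)\big)$ satisfy $[F](q)\le CN\jp{p-q}^{-s}$. By \eqref{gam} with $x=0$,
\[
\big[\widehat{V(g*u)}\big](p)\le CN\int\jp{p-q}^{-s}[\widehat u](q)\,\omega(q)\,dq .
\]
This yields \eqref{e2}, because $\omega\le C/\kappa$ and, for $s>2$, the function $\jp p^{-s}$ is integrable and $\jp\cdot^{-s}*\jp\cdot^{-s}\le C\jp\cdot^{-s}$.
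\end{proof}

Let $Y$ be the Banach space of $C^1$ maps $u:\R^2\to L^2(T)$ with finite norm
\[
\|u\|_Y=\sup_x\big(\|u(x,\cdot)\|_{L^2(T)}+\kappa^{-1}\|\nabla_xu(x,\cdot)\|_{L^2(T)}\big).
\]
The projections $P$ and $1-P$ are contractions of $Y$, and
\begin{equation}\label{J}
\|Ju\|_{L^\infty(\R^2)}\le E\,\|u\|_Y .
\end{equation}

\begin{prop}\label{solve}
Under \eqref{E2}, equation \eqref{LS} has exactly one bounded solution for each of $g^+,g_\pm$. This solution, and a solution of
\begin{equation}\label{LSw}
w_\pm=I+g_\pm*S(Vw_\pm),
\end{equation}
are given by uniformly convergent Neumann series. They are continuous in $\lambda$, belong to $Y$, and satisfy
\begin{equation}\label{born}
\|V\mu\|+\|Vw_\pm\|\le CN,\qquad\|V\mu-V\|\le CN^2/\kappa .
\end{equation}
\end{prop}

\begin{proof}
Let $v_0$ be bounded with $\|Vv_0\|<\infty$, and put $v_{j+1}=g*(Vv_j)$. By \eqref{weight} and Lemma \ref{est},
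\[
\|Vv_j\|\le(CN/\kappa)^j\|Vv_0\|,\qquad|v_{j+1}|+\kappa^{-1}|\nabla v_{j+1}|\le C\kappa^{-1}\|Vv_j\| .
\]
So $v=\sum v_j$ converges uniformly and solves $v=v_0+g*(Vv)$. The same holds with $S$ inserted. Taking $v_0=I$ gives the solutions and \eqref{born}. Each term is $C^1$ in $x$ by elliptic regularity, and continuous in $\lambda$ by \eqref{gprop} and dominated convergence.

For uniqueness, let $u=g*(Vu)$ be bounded, and let $\phi\in C_0^\infty$ be scalar. Then $\|\phi V\|<\infty$. The construction above, applied to $-k$ and to the transpose $V^t$, gives a bounded solution of $v=\phi I+g(\cdot,-k)*(V^tv)$. By \eqref{gprop} and Fubini's theorem,
\[
\int v^tVu=\int\phi Vu+\int v^tV\big(g*(Vu)\big)=\int\phi Vu+\int v^tVu .
\]
As $\phi$ is arbitrary, $Vu=0$, and so $u=0$.
\end{proof}

\section{Derivation of the formulas and equations}

\begin{lem}\label{w}
We have $Pw_-=I$, $(1-P)w_+=0$ and $Jw_-=SV$.
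\end{lem}

\begin{proof}
The $j$-th term of the Neumann series of \eqref{LSw} is an absolutely convergent integral in which $\lambda$ enters only through $j$ factors $Sg_\pm$. By Lemma \ref{hol} it lies in $\lambda^{\pm j}\A_\pm$. This gives the first two identities. It also shows that only the term $Sg_-*V$ contributes to $Jw_-$.
\end{proof}

\begin{lem}\label{jump}
We have $\mu_\pm=(1+Q_\pm)\mu^+$ and $h_\pm=f+F_\pm h_\pm$.
\end{lem}

\begin{proof}
By \eqref{diff} and \eqref{ampl},
\[
\psi_\pm=e^{ikx}I+\pi i\int_Te^{ilx}\chi_\pm h_\pm(\lambda,\lambda')\,|d\lambda'|+G^+*(V\psi_\pm).
\]
The bounded function $\psi^+(x,k)+\pi i\int_T\psi^+(x,l)\chi_\pm h_\pm(\lambda,\lambda')|d\lambda'|$ solves the same equation, so it equals $\psi_\pm$ by uniqueness. This is the first identity. Multiplying it by $V$ on the left and taking Fourier transforms gives the second.
\end{proof}

\begin{lem}\label{bdry}
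Suppose that $\operatorname{supp}V\subset D$, and that $E$ is a Dirichlet eigenvalue of neither $-\Delta+V$ nor $-\Delta$ in $D$. Then $K$ is bounded on $L^2(\partial D)$ and $1-\G_\pm K$ is invertible. The solution of \eqref{a1} is $\psi_\pm|_{\partial D}$, and \eqref{a1h} holds.
\end{lem}

\begin{proof}
Let $\Pi\varphi$ solve \eqref{schr} in $D$ with boundary value $\varphi$. By $H^2$ regularity for the Dirichlet problem, $\Pi$ maps $H^{3/2}(\partial D)$ into $H^2(D)$ and, by duality, extends to a bounded map $L^2(\partial D)\to L^2(D)$. We have $K\varphi=\partial_\nu U$, where $(\Delta+E)U=V\Pi\varphi$ in $D$ and $U|_{\partial D}=0$. So $K$ is bounded. Green's formula gives
\[
\int_{\partial D}v\,K\varphi=\int_Dv\,V\Pi\varphi
\]
for every scalar solution of $(\Delta+E)v=0$ near $\bar D$. Take $v=G_\pm(x-\cdot,k)$ with $x\notin\bar D$, and let $x$ tend to $\partial D$. Both sides are continuous in $x$, since the singularity is logarithmic. Hence
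\[
\G_\pm K\varphi=\big(G_\pm*(V\Pi\varphi)\big)\big|_{\partial D}.
\]
It follows that $\psi_\pm|_{\partial D}$ solves \eqref{a1}. The choice $v=e^{-ilx}$ gives \eqref{a1h}.

By \eqref{gprop} the operator $\G_\pm$ is compact, so it remains to prove injectivity. Let $\varphi=\G_\pm K\varphi$. The function $\psi=G_\pm*(V\Pi\varphi)$ is bounded, is locally in $H^2$, and has trace $\varphi$. Then $\psi-\Pi\varphi$ solves $(\Delta+E)u=0$ in $D$ with zero boundary value, and so vanishes. Thus $\psi=G_\pm*(V\psi)$, and $\psi=0$ by Proposition \ref{solve}.
\end{proof}

\section{Lipschitz stability and high-energy convergence}

In both theorems $s=m$, and $N=\|\widehat V\|_{\alpha,s}$ and $E_2$ are as in \eqref{E2}. A prime marks perturbed data and the objects which the algorithm computes from them.

\begin{theo}[Algorithm 1]\label{th1}
Let $V\in W^{m,1}$, $m\ge3$, $\operatorname{supp}V\subset D$ and $0<\alpha\le1$. Let $E\ge E_2$ be a Dirichlet eigenvalue of neither $-\Delta+V$ nor $-\Delta$ in $D$. Then the equations of Algorithm 1 are uniquely solvable, and
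\begin{equation}\label{main}
\|V-V_{appr}\|_{L^\infty(\R^2)}\le CN\,E^{-(m-2)/2}.
\end{equation}
There are $\delta_1,\eta_1>0$, depending on $V,E,D,n$, with the following property. If $\delta=\|K'-K\|_{L^2(\partial D)\to L^2(\partial D)}\le\delta_1$, then the algorithm applies to $K'$ and
\[
\|V'_{appr}-V_{appr}\|_{L^\infty(\R^2)}\le\eta_1\delta .
\]
If the operator norm of $K$ is below a constant depending only on $D$, then $\delta_1$ and $\eta_1/E$ can be chosen to depend only on $D$ and $n$.
\end{theo}

\begin{theo}[Algorithm 2]\label{th2}
Let $V\in W^{m,1}_\varepsilon$, $m\ge3$, $\varepsilon>0$, $\alpha=\min(1,\varepsilon)$ and $E\ge E_2$. Then the equations of Algorithm 2 are uniquely solvable, and \eqref{main} holds. If $\delta=\|f'-f\|_{L^2(T\times T)}\le1/300$, then the algorithm applies to $f'$ and
\[
\|V'_{appr}-V_{appr}\|_{L^\infty(\R^2)}\le\eta_2^0E\,\delta,
\]
where $\eta_2^0$ depends only on $n$.
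\end{theo}

An operator norm is at most the $L^2$ norm of the kernel. So these statements also contain the stability estimates of \cite[Remarks 6.4 and 6.5]{NS}.

We prove the theorems stage by stage. First, \eqref{ampl} and \eqref{born} give
\begin{equation}\label{hb}
|f|+|h_\pm|\le CN\jp{\kappa(\lambda-\lambda')}^{-s}.
\end{equation}
The norms of $f$ and $h_\pm$ in $L^2(T\times T)$ are therefore at most $CN\kappa^{-1/2}$. By the choice of $C_0$, they are at most $1/100$.

\begin{proof}[Proof of Theorem \ref{th1} \textup{(}$\Phi(E)\longrightarrow h_\pm$\textup{)}]
By Lemma \ref{bdry} the algorithm returns $h_\pm$. By \eqref{diff} and \eqref{gprop}, the operator $\G_\pm$ depends continuously on $k$, and its norm is at most a constant $c_D$ depending only on $D$. Hence the supremum $R$ of the operator norms of $(1-\G_\pm K)^{-1}$, over $k$ and both signs, is finite. If $\delta\le1/(2c_DR)$, then $1-\G_\pm K'$ has an inverse of norm at most $2R$, and
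\[
\varphi'_\pm-\varphi_\pm=(1-\G_\pm K')^{-1}\G_\pm(K'-K)\varphi_\pm .
\]
Now \eqref{a1h} gives
\[
\|h'_\pm-h_\pm\|_{L^2(T\times T)}\le c(D,n)\big(R+R^2\|K\|_{L^2\to L^2}\big)\delta .
\]
We choose $\delta_1\le1/(2c_DR)$ so that the right side is at most $1/100$. If $K$ has norm at most $1/(2c_D)$, then $R\le2$, and all these constants depend only on $D$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2} \textup{(}$f\longrightarrow h_\pm$\textup{)}]
The operator \eqref{a2} is linear in $f$ and has norm at most $\pi\|f\|_{L^2}$. So $F_\pm$ and $F'_\pm$ have norm less than $1/2$, and both equations are uniquely solvable. By Lemma \ref{jump} the exact data give $h_\pm$. Moreover,
\[
h'_\pm-h_\pm=(1-F'_\pm)^{-1}\big(f'-f+(F'_\pm-F_\pm)h_\pm\big),
\]
whence $\|h'_\pm-h_\pm\|_{L^2}\le3\delta\le1/100$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2} \textup{(}$h_\pm\longrightarrow V_{appr}$\textup{)}]
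Since $|l-k|\le2\kappa$, the norm of $Q_\pm$, on $Y$ or on $L^2(T)$ at fixed $x$, is at most $3\pi$ times the norm of the operator on $L^2(T)$ with kernel $|h_\pm|$. In particular it is at most $3\pi\|h_\pm\|_{L^2}$. As $h_\pm$ and $h'_\pm$ have norm at most $1/50$, the operators $B$ and $B'$ have norm at most $1/2$. So \eqref{a3} is uniquely solvable for both sets of data, with solutions in $Y$ of norm at most $2\|I\|_Y$. From
\[
\tilde\mu'^{+}-\tilde\mu^+=(1+B')^{-1}(B-B')\tilde\mu^+
\]
and \eqref{J} we get
\[
\|V'_{appr}-V_{appr}\|_{L^\infty}\le c(n)E\sum_\pm\|h'_\pm-h_\pm\|_{L^2}.
\]
With the two preceding steps, this proves all the stability assertions.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2} \textup{(}$V_{appr}\longrightarrow V$\textup{)}]
Put $e_\pm=\mu_\pm-w_\pm$ and $d=\mu^+-\tilde\mu^+$. By Lemmas \ref{jump} and \ref{w},
\[
(1+B)\mu^+=P\mu_-+(1-P)\mu_+=I+Pe_-+(1-P)e_+ ,
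\]
and therefore
\begin{equation}\label{d}
\|d\|_Y\le2\|e_-\|_Y+2\|e_+\|_Y .
\end{equation}
Applying $1-P$ to the first equation in \eqref{a3} gives $(1-P)(1+Q_+)\tilde\mu^+=0$. Hence $J(1+Q_+)\tilde\mu^+=0$ and $V_{appr}=J(Q_--Q_+)\tilde\mu^+$. Using Lemmas \ref{jump} and \ref{w} again, we arrive at the exact formula
\begin{equation}\label{exact}
V_{appr}=SV+J(e_--e_+)-J(Q_--Q_+)d .
\end{equation}

To estimate $e_\pm$, subtract \eqref{LSw} from \eqref{LS}:
\begin{equation}\label{e}
e_\pm=g_\pm*\big((1-S)V+(1-S)(V\mu_\pm-V)+S(Ve_\pm)\big).
\end{equation}
Put $\Theta=N^2\kappa^{-s-1}\log\kappa$, so that $\Theta\le N\kappa^{-s}$ by \eqref{E2}. By \eqref{weight} and \eqref{born},
\[
M\big((1-S)V\big)\le CN\kappa^{-s}\log\kappa,\qquad M\big((1-S)(V\mu_\pm-V)\big)\le C\Theta ,
\]
and $M(Ve_\pm)$ is finite. Multiplying \eqref{e} by $V$ and using \eqref{e2}, we find
\[
M(Ve_\pm)\le C\Theta+CN\kappa^{-1}M(Ve_\pm),\qquad\text{so that}\qquad M(Ve_\pm)\le C\Theta .
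\]
These bounds are uniform in $\lambda$. Hence \eqref{e1} gives
\begin{equation}\label{ee}
\|e_\pm-g_\pm*(1-S)V\|_Y\le C\Theta,\qquad\|e_\pm\|_Y\le CN\kappa^{-s}\log\kappa .
\end{equation}

The logarithm comes from the principal value in \eqref{green}, which cancels in $g_--g_+$. Indeed, by \eqref{diff},
\begin{equation}\label{gg}
(g_--g_+)*u=\pi i\int_Te^{i(l-k)x}(\chi_--\chi_+)\,\widehat u(k-l)\,|d\lambda'| .
\end{equation}
For $u=(1-S)V$ we have $|\widehat u|\le CN\kappa^{-s}$. With \eqref{ee}, this gives
\[
\|e_--e_+\|_Y\le CN\kappa^{-s}.
\]
Next, \eqref{hb} and Schur's test show that the kernel $|h_\pm|$ defines an operator of norm at most $CN/\kappa$. The same bound then holds for $Q_\pm$ on $Y$. By \eqref{d} and \eqref{ee},
\begin{equation}\label{Qd}
\|(Q_--Q_+)d\|_Y\le C\Theta\le CN\kappa^{-s}.
\end{equation}
Finally, $|V-SV|\le\int_{|p|\ge\kappa}|\widehat V|\,dp\le CN\kappa^{2-s}$. Inserting the last three bounds in \eqref{exact} and using \eqref{J}, we obtain $|V-V_{appr}|\le CN\kappa^{2-s}$. This is \eqref{main}.
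\end{proof}

\begin{rem}
The proof also identifies the leading part of the error. By Lemma \ref{hol}, $J\big((g_--g_+)*SV\big)=SV$. Hence \eqref{exact}, \eqref{ee} and \eqref{Qd} give $V_{appr}=J\big((g_--g_+)*V\big)+O(E\Theta)$. The first identity holds for every admissible $\rho$. Letting $\rho$ increase to the indicator function of $\{|p|<2\}$ in it, and using \eqref{gg}, we conclude that
\[
\Big|V_{appr}(x)-\int_{|p|<2\sqrt E}e^{-ipx}\widehat V(p)\,dp\Big|\le CN^2E^{-(s-1)/2}\log E .
\]
This is valid for every $V\in L^1$ with $N<\infty$ and every real $s>2$. The example $\widehat V=\jp p^{-s}I$ shows that the order $E^{-(s-2)/2}$ of the error is attained in this class.
\end{rem}

\end{document}
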